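\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exponentially many semiclassical states for magnetic NLS
equations in an arbitrary potential well}
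\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions of the magnetic NLS equation
\[
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u
\quad\text{in }\R^N,\qquad N\ge2,
\]
for a class of nonlinearities containing all subcritical powers. We prove
that, for each $\gamma>0$ and all small $\e$, every well of $V$ carries at
least $\exp(\e^{-N+\gamma})$ geometrically distinct multi-peak solutions.
No non-degeneracy, symmetry or topological condition is imposed on the
well. The exponent $N$ is optimal among uniformly bounded solutions which
stay a fixed distance apart.
\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation with magnetic potential
$A\colon\R^N\to\R^N$ and electric potential $V\colon\R^N\to\R$ reads
\[
i\hbar\,\partial_t\psi=\Big(\frac{\hbar}{i}\nabla-A(x)\Big)^2\psi
+V(x)\psi-f(|\psi|^2)\psi .
\]
If we write $\e$ for $\hbar$ and absorb the energy $E$ into $V$, its
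standing waves $\psi=e^{-iEt/\hbar}u(x)$ are given by the solutions of
\begin{equation}\label{eq}
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u,
\qquad u\colon\R^N\to\C .
\end{equation}
For small $\e$ a well of $V$ traps at least one solution. The question
addressed here is how many it traps.

When $A=0$, the existence theory begins with Floer and Weinstein
\cite{FW}. Arbitrary wells were treated by del Pino and Felmer \cite{DF}
and, for general nonlinearities, by Byeon and Jeanjean \cite{BJ}. The
magnetic equation was first studied by Esteban and Lions \cite{EL}, and its
semiclassical ground states by Kurata \cite{K}. Solutions with one peak in
each of several wells are due to Bartsch, Dancer and Peng \cite{BDP} and,
under nearly optimal conditions on $f$, to Cingolani, Jeanjean and Secchi
\cite{CJS}. See \cite{DJL} for recent work in the plane.

Most multiplicity results for one well depend on the topology of the set
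$\M$ of its minimum points. They give a number of solutions which does not
depend on $\e$, namely the category of $\M$ \cite{C} or its cup-length plus
one \cite{CJT}. For $A=0$, positive peaks cannot cluster at a
non-degenerate minimum \cite{KW}, but some sign-changing clusters exist
\cite{DP}, and Chen and Wang \cite{CW} showed that the number of localized
nodal solutions tends to infinity as $\e\to0$. For the related Neumann
problem, the constructions of \cite{LNW,AWZ} give a number of solutions of
order up to $\e^{-N}$. This is also the order of the number of bound states
of the linear equation. We know of no lower bound in the literature, for a
potential well, which grows faster than a power of $1/\e$.

We show that it is the \emph{logarithm} of the number of solutions which
has the exponent $N$. Our hypotheses on the potentials are the following.
\begin{description}
\item[(A1)] $A\in C^2(\R^N,\R^N)$.
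\item[(V1)] $V\in C^2(\R^N,\R)$ and $\inf V>0$.
\item[(V2)] There is a bounded open set $O$ with
$m:=\inf_OV<\min_{\partial O}V$.
\end{description}
Both potentials may be unbounded. We set $\M=\{x\in O\mid V(x)=m\}$. The
nonlinearity is subject to two conditions.
\begin{description}
\item[(f1)] $f\in C^1((0,\infty),\R)$ and, for some $\sigma\in(0,1]$,
$|f(t)|+t|f'(t)|\le Ct^{\sigma/2}$ on $(0,1]$.
\item[(f2)] The equation $-\Delta U+mU=f(U^2)U$ has a positive radial
solution $U\in H^1\cap L^\infty$ such that the kernel of
$-\Delta+m-f(U^2)-2f'(U^2)U^2$ in $L^2(\R^N,\R)$ is spanned by
$\partial_1U,\dots,\partial_NU$.
\end{description}
They hold for $f(|u|^2)u=|u|^{p-1}u$ whenever $p>1$ and $(N-2)p<N+2$, and
for many other nonlinearities; see \cite{Kw,LR}. We denote by $H_\e$ the
completion of $C_0^\infty(\R^N,\C)$ for the norm
\[
\|u\|_\e^2=\int_{\R^N}\Big|\Big(\frac\e i\nabla-A\Big)u\Big|^2+V|u|^2\,dx .
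\]

\begin{theorem}\label{main}
Let $N\ge2$, assume \textbf{(A1)}, \textbf{(V1--2)}, \textbf{(f1--2)}, and
let $0<\gamma<N$. For every sufficiently small $\e>0$ there is a set
$\mathcal S_\e\subset H_\e$ of solutions of \eqref{eq} such that
\[
\#\mathcal S_\e\ge\exp\big(\e^{-N+\gamma}\big),\qquad
\big\||u|-|u'|\big\|_{L^\infty(O)}\ge\tfrac12U(0)
\quad\text{for }u\ne u'\text{ in }\mathcal S_\e .
\]
To each $u\in\mathcal S_\e$ correspond finitely many points $x_a\in O$ and
phases $w_a\in\R$ with the following properties. As $\e\to0$, uniformly in
$u\in\mathcal S_\e$ and $x\in\R^N$,
\[
\max_a\dist(x_a,\M)\to0,\qquad \min_{a\ne b}|x_a-x_b|/\e\to\infty,
\]
\[
u(x)=\sum_ae^{i(w_a+A(x_a)\cdot(x-x_a)/\e)}\,
U\Big(\frac{x-x_a}{\e}\Big)+o(1),
\]
and $|u(x)|\le C_1\exp(-C_2\min_a|x-x_a|/\e)$ for some fixed $C_1,C_2>0$.
\end{theorem}

Since \eqref{eq} may have continua of solutions, an upper bound must refer
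to a resolution. Let $\mathcal N_\e(C_0,\beta)$ be the largest number of
solutions $u\in H_\e$ with $\|u\|_\infty\le C_0$ whose moduli are at mutual
distance at least $\beta$ in $L^\infty(O)$.

\begin{corollary}\label{cor}
Under the same hypotheses, if $C_0>\|U\|_\infty$ and $0<\beta\le U(0)/2$,
then
\[
\lim_{\e\to0}\frac{\log\log\mathcal N_\e(C_0,\beta)}{\log(1/\e)}=N .
\]
\end{corollary}

\begin{remark}
When $A=0$ the construction commutes with complex conjugation, and the
solutions are real and change sign. The theorem appears to be new already
for $-\e^2\Delta u+(1+|x|^2)u=u^3$ in $\R^2$ or $\R^3$.
\end{remark}

\begin{remark}\label{rem}
If $\M$ has measure zero, a family with the separation and concentration
properties of Theorem \ref{main} has at most $\exp(o(\e^{-N}))$ elements.
So one cannot take $\gamma=0$. We do not decide whether solutions spread
over a fixed part of the well make $\log\mathcal N_\e$ of order exactly
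$\e^{-N}$. Unlike \cite{CJS}, we need a non-degenerate limit profile and a
positive lower bound for $V$.
\end{remark}

Our solutions have almost $\e^{-N}$ peaks, which attract or repel each
other according to their phases. We arrange them into a piece of a
periodic, self-stressed elastic solid. Each cell of the solid may or may
not contain an extra chain of peaks, and these choices give the
multiplicity. The potential acts on each peak with a force of order $\e$.
The solid is strong enough to bear this load, and it comes to rest at the
bottom of the well.

The main difficulty is that the usual error term of a Lyapunov--Schmidt
reduction, summed along a row of peaks, is far larger than the force in any
bond. We prove that the error is the discrete divergence of a small stress
(Proposition \ref{flux}). We then bound the response of the solid to such
a stress by a regularity estimate for discrete elasticity (Proposition
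\ref{morrey}).

Several ingredients come from earlier work. Our basic block, the wheel, is
the configuration found by Musso, Pacard and Wei \cite{MPW} for the
autonomous equation; the non-degeneracy of their solutions is studied in
\cite{AMW}. Balanced networks of peaks, and the logarithmic closing
condition which appears in Lemma \ref{wheel}, are due to Ao, Musso, Pacard
and Wei \cite{AMPW}. The stress form in that lemma is the one of tensegrity
theory \cite{CoW}. Reductions which are uniform in the number of peaks
appear in \cite{LNW,AWZ}, and our regularity proof uses the compactness
method of Avellaneda and Lin \cite{AL}.

Section 2 contains the reduction, the description of the solid and its
linear theory. Theorem \ref{main} and Corollary \ref{cor} are proved in
Section 3.

\section{Functional setting and preliminary results}

The solutions we construct are bounded by $\|U\|_\infty+1$, so we may
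assume that $f(t)=0$ for large $t$. They will be critical points of
\[
\mathcal F_\e(u)=\frac12\|u\|_\e^2-\frac12\int F(|u|^2),\qquad
F(t)=\int_0^tf .
\]
By the implicit function theorem in the radial class, $U$ lies on a $C^1$
curve $U_\mu$ of solutions of $-\Delta U_\mu+\mu U_\mu=f(U_\mu^2)U_\mu$. For
$\mu$ near $m$, zero is still the lowest eigenvalue of
$-\Delta+\mu-f(U_\mu^2)$, so $U_\mu>0$, and \textbf{(f2)} persists. The action
$E_\mu$ of $U_\mu$ satisfies $dE_\mu/d\mu=\frac12\int U_\mu^2>0$. Replacing
$O$ by $O\cap\{V<m'\}$ with $m'>m$ close to $m$, we may assume that all this
holds for $\mu\in V(\overline O)$.

Given $y\in O$ and $S\in SO(N)$, put $\mu=V(y)$ and
$\bk=\mu^{-1/2}S^{\mathsf T}A(y)$, and define $v$ by
\begin{equation}\label{chart}
u(y+\e\mu^{-1/2}Sx)=e^{i\bk\cdot x}v(x).
\end{equation}
Let $H$ be the space of these $v$. Then
$\mathcal F_\e(u)=\e^N\mu^{1-N/2}J(v)$ and, for the pairing
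$\langle v,w\rangle=\re\int v\bar w$, we have $J'(v)=\cA v-g(v)$ with
\[
\cA=\Big(\frac1i\nabla-\tilde A\Big)^2+\tilde V,\qquad
g(v)=\mu^{-1}f(|v|^2)v .
\]
Here $\tilde A=\mu^{-1/2}S^{\mathsf T}(A-A(y))$ and $\tilde V=V/\mu$, where
$A$ and $V$ are evaluated at $y+\e\mu^{-1/2}Sx$. The real derivative $g'$ is
uniformly continuous and $|g'(v)|\le C|v|^\sigma$. All estimates below are
uniform in $y$ and $S$.

The function $Q(x)=U_\mu(\mu^{-1/2}x)$ solves $-\Delta Q+Q=g(Q)$. The kernel
of $-\Delta+1-g'(Q)$ on complex functions is the real span of
$iQ,\partial_1Q,\dots,\partial_NQ$. Let $G$ be the decaying fundamental
solution of $-\Delta+1$, which we also view as a function of $r=|x|$. The
quotient $Q/G$ has a positive limit $c=c(\mu)$ at infinity \cite{GNN}, and
variation of constants in the radial equation gives
\begin{equation}\label{tail}
|\nabla^j(Q-cG)(x)|\le Ce^{-(1+\sigma)|x|},\qquad |x|\ge1,\quad j\le2 .
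\end{equation}

Fix a smooth radial $\chi_0\ge0$, $\chi_0\not\equiv0$, with small support,
and set
\[
Z^0=ie^{-i\bk\cdot x}\chi_0(\mu^{-1/2}x),\qquad
Z^j=e^{-i\bk\cdot x}\partial_j\big[\chi_0(\mu^{-1/2}x)\big],\quad1\le j\le N.
\]
By parity $\langle Q,Z^j\rangle=0$ for $0\le j\le N$. As the support
shrinks, the normalized functionals $\langle\psi,Z^j\rangle$ tend to
$\im\psi(0)$ and $-\re\partial_j(e^{i\bk\cdot x}\psi)(0)$. We have $Q(0)>0$,
and $\Delta Q(0)\ne0$ by uniqueness for the radial equation. So we can
choose $\chi_0$ such that
\begin{equation}\label{pairing}
\text{the matrix pairing $Z^0,\dots,Z^N$ with
$iQ,\partial_1Q,\dots,\partial_NQ$ is invertible.}
\end{equation}

\medskip\noindent\textbf{Reduction with many peaks.}
Let $d$ be large, put $T=e^{-d}$, and assume that $d\le R\le T^2/\e$. Then
\begin{equation}\label{small}
R^j|\nabla^j\tilde A|+R^j|\nabla^j(\tilde V-1)|\le CT^2
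\quad\text{in }B_{8R},\qquad j=0,1,2 .
\end{equation}
A \emph{configuration} is a finite family $P=(p_a,\theta_a)$ in
$\R^N\times\R$ with $|p_a|<R$ and $|p_a-p_b|>d$ for $a\ne b$. No constant
will depend on the number of its elements. For any function $h$ we write
$h_a=e^{i\theta_a}h(\cdot-p_a)$. We set
\[
\delta(x)=\min_a|x-p_a|,\qquad W=\chi(x/R)\sum_aQ_a,
\]
where $\chi\in C_0^\infty(B_5)$ equals $1$ on $B_4$. Fix $q>N$ and
$0<\nu\le\sigma/12$ with $\nu^2<\inf V/\sup_OV$, and define
\begin{align*}
\|h\|_*&=\sup_xe^{\nu\delta(x)}\|h\|_{L^q(B_1(x))},\\
\|\psi\|_{**}&=\sup_xe^{\nu\delta(x)}|\psi(x)|
+\sup_{|x|\le6R}e^{\nu\delta(x)}\|\psi\|_{W^{2,q}(B_1(x))} .
\end{align*}

Let $s(x)=\sum_a(1+|x-p_a|)e^{-|x-p_a|}$, and let $s_1(x)$ be the part of
this sum in which $|x-p_a|\ge d/2-2$. Counting points in annuli gives
$s\le Ce^{-(1-\nu)\delta}$ and
$s_1\le Ce^{-(1-\nu)\max(\delta,d-\delta)}$. Consequently
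\begin{equation}\label{sums}
(s+T^{1/2})^\sigma s_1\le CT_1e^{-\nu\delta},\qquad
T_1:=T^{(1+\sigma-3\nu)/2},
\end{equation}
the worst case being $\delta=d/2$.

\begin{lemma}\label{linear}
There are $b_0,C>0$ with the following property for large $d$. Let
$\mathsf b(x)$ be a field of real linear maps of $\C$ with
$\|\mathsf b-g'(W)\|_\infty\le b_0$. If $\psi\in H\cap L^\infty$ and
$\lambda_a^j\in\R$ satisfy
$\cA\psi-\mathsf b\psi=h+\sum\lambda_a^jZ_a^j$, then
\[
\|\psi\|_{**}+\max|\lambda_a^j|\le
C\big(\|h\|_*+\max|\langle\psi,Z_a^j\rangle|\big).
\]
\end{lemma}

\begin{proof}
By interior estimates it suffices to bound
$M=\sup e^{\nu\delta}|\psi|+\max|\lambda_a^j|$. The diamagnetic inequality
gives $|\cA^{-1}h|\le(-\Delta+\inf\tilde V)^{-1}|h|$. Since
$|\mathsf b|\le b_0$ outside a compact set, $M$ is finite when $\|h\|_*$ is.
Since $\delta$ is $1$-Lipschitz and $|g'(W)|\le Ce^{-\sigma\delta/2}$, we also
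get
\begin{equation}\label{outer}
e^{\nu\delta}|\psi|\le C\|h\|_*+C(b_0+e^{-\delta/C})M .
\end{equation}
Suppose that the lemma fails. Then there is a sequence along which
$b_0\to0$, $d\to\infty$ and $M=1$, while $\|h\|_*$ and
$\max|\langle\psi,Z_a^j\rangle|$ tend to zero. By \eqref{outer} there are
indices $a$ such that either $\max_j|\lambda_a^j|$, or the supremum of
$|\psi|$ on a ball of fixed radius about $p_a$, stays away from zero.
Centering at $p_a$ and removing the phase $\theta_a$, we obtain a non-zero
limit $(\psi,\lambda)$ with
\[
|\psi|\le e^{-\nu|x|},\qquad
(-\Delta+1-g'(Q))\psi=\sum_j\lambda^jZ^j,\qquad\langle\psi,Z^j\rangle=0 .
\]
Testing with the kernel and using \eqref{pairing} gives $\lambda=0$. Then
$\psi$ lies in the kernel, and \eqref{pairing} gives $\psi=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{reduction}
There is $b_1>0$ such that, for large $d$ and every configuration $P$, the
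problem
\begin{equation}\label{projected}
\cA v-g(v)=\sum\lambda_a^jZ_a^j,\qquad
\langle v,Z_a^j\rangle=0\ \text{ for all }a,j,
\end{equation}
has exactly one solution $v_P\in H$ with $\|v_P-W\|_\infty\le b_1$. It
satisfies $\|v_P-W\|_{**}\le CT_1$. The function $\Gamma(P)=J(v_P)$ is of
class $C^2$, and $\Gamma'(P)=0$ implies $J'(v_P)=0$.
\end{lemma}

\begin{proof}
Put $h_0=\sum g(Q_a)-\cA W$. By \eqref{small} and $R\ge d$ we have
$\|h_0\|_*\le CT^2$. Moreover $|g(\sum Q_a)-\sum g(Q_a)|\le Cs^\sigma s_1$.
Thus \eqref{sums} gives $\|\cA W-g(W)\|_*\le CT_1$, and clearly
$|\langle W,Z_a^j\rangle|\le CT_1$.

Apply $\cA^{-1}$ to the first equation in \eqref{projected}, and work in the
space of continuous functions $v$ with $e^{\nu|x|}v$ bounded. The
linearization at $W$ is a compact perturbation of the identity, so Lemma
\ref{linear} makes it invertible. The contraction principle gives $v_P$ and
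the estimate. Uniqueness follows by applying Lemma \ref{linear} to the
difference of two solutions. By the implicit function theorem $\lambda$ is
a $C^1$ function of $P$, and so is $v_P$, with values in $H$ and in
$W^{2,q}_{\rm loc}$.

For a variation $\eta_a=(\dot p_a,\dot\theta_a)$, differentiation of the
constraints gives
\begin{equation}\label{gradient}
\Gamma'(P)\eta=\sum_{a,j}\lambda_a^j
\langle-\dot p_a\cdot\nabla v_P+i\dot\theta_av_P,Z_a^j\rangle .
\end{equation}
Hence $\Gamma\in C^2$. By \eqref{pairing}, $\Gamma'(P)=0$ forces $\lambda=0$.
\end{proof}

We compare $\Gamma$ with the pair energy
\[
\cE(P)=-\sum_{a<b}G(p_a-p_b)\cos(\theta_a-\theta_b).
\]
It is essential that the error be measured by \emph{differences} of the
variations. We set
\begin{align*}
|\eta|_1&=\sum_{a,b}e^{-\nu|p_a-p_b|/2}|\eta_a-\eta_b|
+\frac1R\sum_a|\eta_a|,\\
|\xi|_\infty&=\max_{a\ne b}\frac{|\xi_a-\xi_b|}{|p_a-p_b|}
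+\frac1R\max_a|\xi_a| .
\end{align*}

\begin{proposition}\label{flux}
For large $d$, every configuration $P$ and all variations $\xi,\eta$,
\[
|(\Gamma-c^2\cE)'(P)\eta|\le T^{1+\sigma/5}|\eta|_1,\qquad
|(\Gamma-c^2\cE)''(P)[\xi,\eta]|\le T^{1+\sigma/5}|\xi|_\infty|\eta|_1 .
\]
\end{proposition}

\begin{proof}
Let $|\xi|_\infty=1$. We first extend $\eta$ and $\xi$ to smooth maps
$\mathbf X=(X,X^0)$ and $\mathbf Y=(Y,Y^0)$ from $\R^N$ to $\R^N\times\R$. For
$\mathbf X$, start from the function equal to $\eta_a$ on the Voronoi cell of
$p_a$. For $\mathbf Y$, start from a $Cd$-Lipschitz extension, bounded by
$CR$, of the function equal to $\xi_a$ on $B_{d/2-1}(p_a)$. In both cases
mollify at scale $1$ and multiply by $\chi(2x/R)$. The results equal $\eta_a$
and $\xi_a$ on $B_{d/2-2}(p_a)$, so their gradients are supported in
\[
\Sigma=\{\delta\ge d/2-2\}\cap B_{3R}.
\]
Only those $a$ with $|x-p_a|\le\delta(x)+2$ contribute to $\mathbf X(x)$.
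Therefore
\begin{equation}\label{fields}
\int e^{-2\nu\delta}\Big(|\nabla\mathbf X|+\frac{|\mathbf X|}R\Big)
\le C|\eta|_1,\qquad
\|\nabla\mathbf Y\|_{C^1}+\frac{\|\mathbf Y\|_\infty}R\le Cd .
\end{equation}

Next put $P_t=P+t\xi$. On functions depending on $P_t$ let
$D=\partial_t+Y\cdot\nabla-iY^0$, evaluated at $t=0$. Then $DZ_a^j=0$ and
$Dg(v)=g'(v)Dv$. Since $\mathbf Y-\xi_a$ is $Cd$-Lipschitz and vanishes on
$B_{d/2-2}(p_a)$,
\[
\sum_a\big(|DQ_a|+|\nabla DQ_a|\big)\le Cd\,s_1 .
\]
Write $v=v_P$ and $\varphi=v-W$. Applying $D$ to \eqref{projected} we find
\[
(\cA-g'(v))D\varphi=\sum_a\big(g'(v)-g'(Q_a)\big)DQ_a+[\cA,D]\varphi+h_1
+\sum\dot\lambda_a^jZ_a^j .
\]
Here $h_1=Dh_0+g'(v)D(W-\sum Q_a)$ comes from $\tilde A$, $\tilde V-1$ and
the cutoff, and $\|h_1\|_*\le CdT^2$. The first sum is $O(dT_1)$ in
$\|\cdot\|_*$ by \eqref{sums}. So is the commutator, by \eqref{small},
\eqref{fields} and Lemma \ref{reduction}. Finally
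$\langle D\varphi,Z_a^j\rangle=-\langle DW,Z_a^j\rangle=O(dT_1)$. Lemma
\ref{linear} yields
\begin{equation}\label{Dphi}
\|D\varphi\|_{**}\le CdT_1 .
\end{equation}

Let $\phi$ be a smooth radial function supported in $B_1$, normalized so
that $G*\phi=G$ outside $B_1$. Put $J_0(w)=\frac12\int|\nabla w|^2+|w|^2$.
The function $w_P=c\sum_a(G*\phi)_a$ minimizes
$J_0(w)-c\sum_a\langle w,\phi_a\rangle$, and the minimum is $c^2\cE(P)$ plus a
constant. By \eqref{tail} and \eqref{Dphi}, the following bounds hold on
$\Sigma$, for the functions and for their gradients:
\begin{equation}\label{neck}
\begin{aligned}
v_P,\ w_P,\ Dv_P,\ Dw_P&=O\big(d\,T^{1/2-\nu}e^{-\nu\delta}\big),\\
v_P-w_P,\ D(v_P-w_P)&=O\big(d\,T_1e^{-\nu\delta}\big).
\end{aligned}
\end{equation}

For small $r,t$ define the transport $\mathcal T_{r,t}$ by
\[
(\mathcal T_{r,t}v)(x+rX(x)+tY(x))=e^{i(rX^0(x)+tY^0(x))}v(x).
\]
Near each peak it is a translation and a change of phase. So
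\eqref{gradient} and the minimality of $w_{P_t}$ give
\begin{align*}
\Gamma'(P_t)\eta&=\partial_r|_{r=0}\,
J(\mathcal T_{r,t}\mathcal T_{0,t}^{-1}v_{P_t}),\\
c^2\cE'(P_t)\eta&=\partial_r|_{r=0}\,
J_0(\mathcal T_{r,t}\mathcal T_{0,t}^{-1}w_{P_t}).
\end{align*}
We compare these expressions, and their $t$-derivatives, at $t=0$. Note
that the $t$-derivative of $\mathcal T_{0,t}^{-1}v_{P_t}$ is $Dv_P$, and
likewise for $w$. Change variables in the integrals and split $J$ into
three parts.

The forms $\partial_r(J_0\circ\mathcal T_{r,t})$ and
$\partial_r\partial_t(J_0\circ\mathcal T_{r,t})$ are quadratic in
$(v,\nabla v)$, with coefficients $O(d|\nabla\mathbf X|)$. By \eqref{fields}
and \eqref{neck}, replacing $v_P$ by $w_P$ in this part costs at most
$Cd^3T^{1/2-\nu}T_1|\eta|_1$.

The nonlinear term depends on $r,t$ only through the Jacobian. Its
contribution is again an integral over $\Sigma$ with a factor
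$|\nabla\mathbf X|$, and is at most $Cd^4T^{(2+\sigma)(1/2-\nu)}|\eta|_1$.

The terms containing $\tilde A$ and $\tilde V-1$ give quadratic forms with
coefficients $O(dT^2(|\nabla\mathbf X|+|\mathbf X|/R))$, by \eqref{small}. In
$B_{3R}$ the functions $v_P$, $Dv_P$ and their gradients are
$O(de^{-\nu\delta})$. These terms contribute at most $Cd^3T^2|\eta|_1$.

As $\nu\le\sigma/12$, each of the three bounds is
$O(d^4T^{1+\sigma/4})|\eta|_1$.
\end{proof}

\medskip\noindent\textbf{Wheels.}
The peaks will be placed along the edges of a graph in $\R^N$. An edge
$e=[x,x']$ has length $|e|$ and unit direction $\hat e$, and it will carry a
\emph{tension} $\omega_e\ne0$. A \emph{displacement} assigns a pair
$(\xi,\vartheta)\in\R^N\times\R$ to every vertex, and
$\Delta_e\xi=\xi(x')-\xi(x)$. A \emph{motion} is a displacement with
$\vartheta$ constant and $\xi(x)=t+\Omega x$, $\Omega$ skew-symmetric.

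A \emph{wheel} consists of two concentric regular octagons in a plane, of
circumradii $\rho_1<\rho_2$, and of eight radial spokes joining their
corners. From now on $s=2\sin(\pi/8)<1$. We give the inner sides tension
$1$, the spokes tension $s$ and the outer sides tension $-1$. The forces
$\omega_e\hat e$ then balance at each corner. The sides may be subdivided by
finitely many further vertices. Consider the form
\begin{equation}\label{Hform}
\mathcal H(\xi,\vartheta)=\sum_e\frac{\omega_e}{|e|}
\Big(|\Delta_e\xi|^2-(k_e+N)(\hat e\cdot\Delta_e\xi)^2
+k_e(\Delta_e\vartheta)^2\Big).
\end{equation}

\begin{lemma}\label{wheel}
Let $k_e=k$ on the octagons and $k_e=k'$ on the spokes, where $k\to\infty$ and
$k'-k\to\log(1/s)$. For large $k$ the kernel of $\mathcal H$ consists of the
motions, and on their orthogonal complement $\|\mathcal H^{-1}\|\le Ck$.
\end{lemma}

\begin{proof}
Displacements which are affine along each side are $\mathcal H$-orthogonal to
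those which vanish at the sixteen corners. On the latter $\mathcal H$ splits
into definite forms with bounded inverses. So we may ignore the
subdivisions. The form then splits into a planar part, $N-2$ normal parts
and the part in $\vartheta$.

The scalar parts are diagonalized by the Fourier transform on $\Z/8\Z$. On
the $j$-th mode, with amplitudes $z_1,z_2$ on the two octagons, they are
multiples of
\[
\frac{\lambda_j|z_1|^2}{\rho_1}-\frac{\lambda_j|z_2|^2}{\rho_2}
+\frac{\beta|z_1-z_2|^2}{\rho_2-\rho_1},\qquad
\lambda_j=\frac{\sin^2(\pi j/8)}{\sin^2(\pi/8)} .
\]
Here $\beta=1$ for a normal part and $\beta=k'/k$ for $\vartheta$. The
determinant is $\lambda_j(\beta-\lambda_j)/(\rho_1\rho_2)$. Hence the kernel of
a normal part consists of the affine functions. Since $\beta-1$ is of exact
order $1/k$ for $\vartheta$, that part has only the constants in its kernel,
and its inverse is $O(k)$.

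The planar part is $-(k+N)\mathcal H_1+\mathcal H_2-\log(1/s)\mathcal H_3+o(1)$,
where
\[
\mathcal H_1=\sum_e\frac{\omega_e}{|e|}(\hat e\cdot\Delta_e\xi)^2,\qquad
\mathcal H_2=\sum_e\frac{\omega_e}{|e|}|\Delta_e\xi|^2,
\]
and $\mathcal H_3$ is the contribution of the spokes to $\mathcal H_1$. The
balance of forces puts all affine maps in $\ker\mathcal H_2$, so the motions
lie in all three kernels. By taking a Schur complement, it suffices to show
that $\mathcal H_2-\log(1/s)\mathcal H_3$ is non-degenerate on
$\ker\mathcal H_1$ modulo motions.

If $\xi\in\ker\mathcal H_1$, the numbers $\omega_e\hat e\cdot\Delta_e\xi/|e|$
are balanced tensions. Three pairwise independent edges meet at each
corner, so balanced tensions are multiples of $\omega$. Thus
$\ker\mathcal H_1$ is spanned by the dilation $\xi=x$ and by the
\emph{flexes}, for which all $\hat e\cdot\Delta_e\xi$ vanish. The dilation
lies in $\ker\mathcal H_2$ and has $\mathcal H_3>0$. The flexes lie in
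$\ker\mathcal H_3$. It remains to study $\mathcal H_2$ on them.

Identify the plane with $\C$ and put $w=e^{i\pi/4}$. Let $\xi_j$ and $\xi_j'$
be the values of a flex at $\rho_1w^j$ and $\rho_2w^j$. The conditions on the
spokes give $\xi_j'-\xi_j=it_jw^j$ with $t_j\in\R$, and those on the sides
show that $t_j=t$ is constant. Subtracting a rotation, we may assume that
$\sum_j(\xi_{j+1}-\xi_j)\cdot i(w^{j+1}-w^j)=0$. Then
\[
\mathcal H_2=\frac1s\Big(\frac1{\rho_1}-\frac1{\rho_2}\Big)
\sum_j|\xi_{j+1}-\xi_j|^2
+8s\Big(\frac1{\rho_2-\rho_1}-\frac1{\rho_2}\Big)t^2,
\]
which is positive unless $\xi$ is a translation.
\end{proof}

\medskip\noindent\textbf{The periodic frame.}
For each $z\in\Z^N$ and each unordered pair $j\ne l$, let
$\mathsf W_z^{jl}$ be a wheel centered at $z$, parallel to $e_j$ and $e_l$,
with spokes along these two axes. We take $\rho_2=2\rho_1=4^{-h}$, where
$h\ge1$ numbers the pair. These wheels are disjoint.

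We now join $\mathsf W_0^{lj}$ to $\mathsf W_{e_l}^{lk}$, for every $l$ and
all $j,k\ne l$. Their planes $\Pi$ and $\Pi'$ both contain the $l$-th axis.
Let $x_0$ and $x_0'$ be their outer corners on the segment $[0,e_l]$. A
\emph{bar} is a segment $[x,x']$, where $x\ne x_0$ lies on an outer side
issuing from $x_0$, and $x'\ne x_0'$ on an outer side issuing from $x_0'$.
When $j=k$ we use only the two sides in the half-plane $x_j\ge0$. We take
$x$ and $x'$ very close to the corners, so that the bars lie in a thin tube
about the axis and make an angle less than $1^\circ$ with it.

\begin{lemma}\label{bundle}
For each $(l,j,k)$ there is a finite set of bars, with tensions
$\omega_e\ne0$, which has the following properties. Let $\xi=t+\Omega x$ on the
first wheel and $\xi=t'+\Omega'x$ on the second, with $\Omega,\Omega'$ skew.
Then
\begin{equation}\label{bal}
\sum_e\omega_e\,\hat e\cdot\Delta_e\xi=0,\qquad
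\sum_e\frac{\omega_e}{|e|}(\hat e\cdot\Delta_e\xi)^2\ge0,\qquad
\sum_e\frac{\omega_e}{|e|}>0 .
\end{equation}
The second sum vanishes if and only if
\begin{equation}\label{ker}
(x'-x)\cdot(t'-t)+x'\cdot(\Omega'-\Omega)x=0
\quad\text{for all }x\in\Pi,\ x'\in\Pi' .
\end{equation}
All the bars are disjoint, and they meet the wheels only at their ends.
\end{lemma}

\begin{proof}
The left side of \eqref{ker} equals
$\ell_\xi(x,x'):=(x'-x)\cdot(\xi(x')-\xi(x))$. It is affine in $x$ and in
$x'$ separately, and it vanishes when $x=x'$. We claim that if $\ell_\xi$ is
constant on each pair of sides in use, then \eqref{ker} holds.

If $j\ne k$, the four constants agree, as one sees at $(x_0,x_0')$. Two sides
affinely span each plane, so $\ell_\xi$ is constant on $\Pi\times\Pi'$, and
it is zero at $(0,0)$. If $j=k$, the lines of the two sides intersect, so
the constant is zero. Now
$\ell_\xi=(x'-x)\cdot(t'-t+(\Omega'-\Omega)x)$. Hence the component along $\Pi$
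of the relative motion vanishes on the first line, and so on all of $\Pi$.
This proves the claim.

Let $\mathcal V$ be the space of all $\xi$ modulo those satisfying
\eqref{ker}. A bar $e$ defines the linear form
$\ell_e(\xi)=|e|\,\hat e\cdot\Delta_e\xi$ on $\mathcal V$. We look for a finite
combination with $\sum c_e\ell_e=0$ such that $\sum c_e\ell_e^2/|e|^2$ is
positive definite. Suppose that there is none. Then the linear space of
quadratic forms obtained in this way misses the open cone of positive
definite forms. So it is annihilated by a functional
$\mathsf q\mapsto\sum_{h=1}^{h_0}\mathsf q(\xi_h)$ with $\xi_1\ne0$ in
$\mathcal V$. By linear algebra there is $\xi_0$ such that
\[
\sum_{h=1}^{h_0}\ell_{\xi_h}(x,x')^2=|x-x'|^2\ell_{\xi_0}(x,x')
\]
for all bars. On each pair of sides this is a polynomial identity, whose
left side has degree at most two in each variable. Hence $\ell_{\xi_0}$ is
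constant on each pair. By the claim it vanishes. Then $\ell_{\xi_1}$ vanishes
on each pair, and the claim gives $\xi_1=0$ in $\mathcal V$, a contradiction.

We put $\omega_e=c_e|e|$ and discard the bars with $c_e=0$. The last
assertion of \eqref{bal} follows by adding the second sum over the $N$
relative translations $t'-t=e_1,\dots,e_N$.

It remains to make the bars disjoint. By analyticity, the vectors
$(\ell_e,\ell_e^2/|e|^2)$ coming from any open set of bars between two given
sides span the same space as those coming from all bars between these
sides. So we can choose a spanning family one bar at a time, each in any
open set we like, and with distinct ends. The interior points of a bar have
$0<x_l<1$, and their other non-zero coordinates are exactly $x_j$ and $x_k$.
So they miss the wheels (by convexity if $j=k$), and can only meet bars with
the same set $\{j,k\}$. If $j=k$ we take each new bar closer to the corners,
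at both ends, than the earlier ones. If $j\ne k$ the sides lie on skew
lines, and a generic new bar misses the earlier ones.
\end{proof}

We repeat these bars periodically. For later use, let the \emph{chord} at
$z$ be the segment joining the midpoints of a fixed pair of opposite inner
sides of $\mathsf W_z^{12}$, with tension $1$. Wheels, bars and chords form
an embedded periodic graph. Any two edges at a vertex make an angle of at
least $65^\circ$.

Suppose now that each wheel undergoes its own motion. We describe it by the
value $t_z^{jl}\in\R^{N+1}$ of $(\xi,\vartheta)$ at the center, and by a skew
matrix $\Omega_z^{jl}$ whose entries vanish outside the rows and columns
$j,l$. Put
\[
t_z=t_z^{12},\qquad\zeta_z=(t_z^{jl}-t_z,\Omega_z^{jl})_{j<l},\qquad
\bu=(t_z,\zeta_z)_z .
\]
On the lattice \emph{link} $(z,z+e_l)$ define
$\sD\bu=(t_{z+e_l}-t_z,\zeta_z,\zeta_{z+e_l})$ and
\begin{equation}\label{ql}
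q_l(\sD\bu)=\sum_{\text{bars along the link}}\frac{\omega_e}{|e|}
\big((\hat e\cdot\Delta_e\xi)^2+(\Delta_e\vartheta)^2\big)\ge0 .
\end{equation}
We call $\bu$ a motion if all wheels follow a single motion of $\R^N$. In
that case $\sD\bu$ depends only on the direction of the link.

\begin{lemma}\label{cube}
If $q_l(\sD\bu)=0$ on all links of a unit cube, then $\bu$ is a motion on the
vertices of this cube.
\end{lemma}

\begin{proof}
The phases agree by the last part of \eqref{bal}. Take a link $(z,z')$ in the
direction $e_l$. By \eqref{ker}, the velocity fields of $\mathsf W_z^{lj}$ and
$\mathsf W_{z'}^{lk}$ have the same components $l,j,k$ along the axis of the
link. Since $j$ and $k$ are arbitrary, all wheels at $z$ and $z'$ whose planes
contain this axis have the same velocity on it. Each vertex has a link in
every direction. So the fields at $z$ agree on the common axes, and they are
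restrictions of one affine field. Its matrix is skew, because each of its
principal $2\times2$ blocks is. The fields at $z$ and $z'$ agree on the axis,
and by \eqref{ker} the entries $(k,j)$ of their matrices agree. Hence they
coincide.
\end{proof}

\medskip\noindent\textbf{Discrete elasticity in a ball.}
Let $\Lambda_n$ be the set of vertices of the unit cubes which meet $B_n$. We
consider only the links of these cubes. For $x\in\overline B_n$ and
$1\le r\le n$, let $\sum_{x,r}$ be the sum over the links of the cubes which
meet $B_n\cap B_r(x)$. Put
\[
\mathsf e(\bu;x,r)=\sum_{x,r}q_l(\sD\bu),\qquad
\|h\|_\alpha=\sup_{x,r}r^{\alpha-N/2}\Big(\sum_{x,r}|h|^2\Big)^{1/2}.
\]
For $0<\alpha<1$ we have
$\|h\|_\infty\le\|h\|_\alpha\le Cn^\alpha\|h\|_\infty$. Let $\mathcal B$ be the
bilinear form of $\mathsf e(\,\cdot\,;0,n)$, and $(\cdot,\cdot)$ the $\ell^2$
product over links. Let $\cU$ be the space of those $\bu$ with $\sum t_z=0$
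and $(\sD\bu,\sD\mathbf r)=0$ for all motions $\mathbf r$.

\begin{proposition}\label{morrey}
Let $0<\alpha<1$. For every $h$ there is a unique $\bu\in\cU$ such that
$\mathcal B(\bu,\bu')=(h,\sD\bu')$ for all $\bu'\in\cU$. It satisfies
$\|\sD\bu\|_\alpha\le C_\alpha\|h\|_\alpha$, with $C_\alpha$ independent of $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: Korn's inequality.} The convex set $B_n\cap B_r(x)$ contains a
ball of radius $r/2$. The interior of the union of the cubes meeting it is a
John domain, with a constant depending only on $N$. Indeed, one can follow
the centers of the cubes crossed by a generic segment ending near the center
of that ball. On a bounded John domain, Korn's inequality
$\inf_{\Omega\text{ skew}}\|\nabla w-\Omega\|_2\le
C\|\nabla w+\nabla w^{\mathsf T}\|_2$ and the Sobolev--Poincar\'e inequalities
hold with constants controlled by the John constant \cite{ADM,Bo,DRS}.

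Let $\tilde t$ be the multilinear interpolant of $t_z$. By Lemma \ref{cube},
the energy of a cube controls the distance of $\bu$ from the motions on that
cube. So it controls the symmetric gradient of the first $N$ components of
$\tilde t$ and the gradient of the last one. Together with $\nabla\tilde t$,
it controls $\sD\bu$. Hence there is a motion $\mathbf r=\mathbf r_{x,r}$ with
\begin{equation}\label{korn}
\sum_{x,r}|\sD(\bu-\mathbf r)|^2\le C\,\mathsf e(\bu;x,r).
\end{equation}
This gives existence, uniqueness and
\begin{equation}\label{top}
(\sD\bu,\sD\bu)\le C(h,h)\le Cn^{N-2\alpha}\|h\|_\alpha^2 .
\end{equation}
The orthogonal projection of $h$ on the fields $\sD\mathbf r$ is
$O(n^{-\alpha}\|h\|_\alpha)$ pointwise. After subtracting it from $h$, the
equation holds for all $\bu'$.

\emph{Step 2: decay.} We claim that there are $\theta\in(0,1/20)$ and $r_0$
with the following property. If $r_0\le r\le n$ and $\mathcal B(\bu,\bu')=0$
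for all $\bu'$ supported in $B_{r/2}(x)$, then
\begin{equation}\label{decay}
\mathsf e(\bu;x,\theta r)\le\theta^{N-\alpha}\mathsf e(\bu;x,r).
\end{equation}
Fix $\theta$ and suppose that \eqref{decay} fails along a sequence with
$r\to\infty$. Normalize $\mathsf e(\bu;x,r)=r^N$. Subtract a motion, so that
$\sum_{x,r}|\sD\bu|^2\le Cr^N$ and $\tilde t$ has mean zero on the John domain.

Along a subsequence, $(B_n-x)/r$ converges to a set $\mathcal D$ which is a
ball of radius at least $1$, a half-space or $\R^N$. Locally in
$\mathcal D\cap B_1$, the functions $\tilde t(x+r\,\cdot)/r$ converge weakly in
$H^1$ to some $t$. The rescaled piecewise constant functions $\zeta_z$ converge
weakly in $L^2$ to some $\zeta$. Test the equation with
$(rt'((z-x)/r),\zeta'((z-x)/r))$, where $t',\zeta'\in C_0^\infty(B_{1/2})$. The
cubes near the boundary are negligible by the Cauchy--Schwarz inequality. In
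the limit, $(t,\zeta)$ is stationary under these variations for
\[
\int_{\mathcal D\cap B_1}q_\infty(\nabla t,\zeta),\qquad
q_\infty(M,\zeta)=\sum_lq_l(Me_l,\zeta,\zeta).
\]

By Lemma \ref{cube}, $q_\infty(M,\zeta)=0$ exactly when $(Mz,\zeta)$ is a
motion. In particular $q_\infty(0,\cdot)$ is positive definite, and $\zeta$ can
be eliminated. What remains is a non-negative form in $\nabla t$ with
constant coefficients, which vanishes exactly on gradients of motions. It is
coercive by Korn's inequality. The regularity theory for coercive systems
with natural boundary conditions \cite[Chapter 4]{Mc} gives $|\nabla t|\le C$
in $\mathcal D\cap B_{1/4}$, with $C$ independent of $\mathcal D$ and $\theta$.

Return to the sequence. Test with $(t_z-\bar t,\zeta_z)$ multiplied by the
square of a cutoff, where $\bar t$ is any constant. This gives the
Caccioppoli inequality
\[
\mathsf e(\bu;x,\theta r)\le\frac C{(\theta r)^2}
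\sum_{|z-x|\le2\theta r}\big(|t_z-\bar t|^2+|\zeta_z|^2\big).
\]
Take $\bar t=r\,t(0)$. The terms in $\zeta_z$ contribute $o(r^N)$. By the
Sobolev--Poincar\'e inequality, the rescaled interpolants are bounded in some
$L^p$ with $p>2$, so they converge in $L^2$ up to the boundary. Therefore
$\limsup r^{-N}\mathsf e(\bu;x,\theta r)\le C\theta^N$, with $C$ independent of
$\theta$. This is a contradiction once $C\theta^\alpha<1$.

\emph{Step 3: iteration.} Let $\|h\|_\alpha=1$ and $r\ge r_0$. A field
supported in $B_{r/2}(x)$ vanishes on a fixed proportion of the cubes meeting
$B_n\cap B_r(x)$, so it satisfies \eqref{korn} with $\mathbf r=0$. Among these
fields we can thus solve $\mathcal B(\bu_1,\cdot)=(h,\sD\,\cdot)$, and
$\mathsf e(\bu_1;x,r)\le Cr^{N-2\alpha}$. Apply \eqref{decay} to $\bu-\bu_1$.
For $\omega(r)=r^{\alpha-N/2}\mathsf e(\bu;x,r)^{1/2}$ we obtain
\[
\omega(\theta r)\le\theta^{\alpha/2}\omega(r)+C .
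\]
With \eqref{top}, this bounds $\omega(r)$ for $1\le r\le n$. By \eqref{korn},
$|\sD\mathbf r_{x,r}-\sD\mathbf r_{x,r'}|\le Cr^{-\alpha}$ for
$r\le r'\le2r$, and $|\sD\mathbf r_{x,n}|\le Cn^{-\alpha}$ by \eqref{top}. Summing
over dyadic scales gives $|\sD\mathbf r_{x,r}|\le Cr^{-\alpha}$. One more use of
\eqref{korn} proves the estimate.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\kappa\in(0,1)$ be a small constant, to be fixed in Proposition
\ref{slice}. We choose
\begin{equation}\label{param}
d=\frac\gamma{5N}\log\frac1\e,\qquad L=e^{\kappa d},\qquad n=\frac{T^4}\e,
\qquad R=3Ln,\qquad\alpha=\frac{\kappa\gamma}{20N}.
\end{equation}
For small $\e$ we have $d\le R\le T^2/\e$, $n^\alpha\le L^{1/4}$ and
$n^N=\e^{-N+4\gamma/5}$. Below, the exponents in $d^C$ and $L^C$ do not depend
on $\kappa$.

A \emph{pattern} is a subset of $\Lambda_n$. Its frame consists of the wheels
at all points of $\Lambda_n$, the bars along all links, and the chords at the
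points of the pattern. All estimates will be uniform in the pattern. Any two
points of the frame are joined within it by a path of length at most $C$
times their distance.

We dilate the frame by $L$ and place peaks on it. Put $\tau=|G'(d+2)|$, so
that $T/L\le\tau\le T$. For each edge define $r_e$ by
\[
|G'(r_e)|=\tau|\omega_e|\ \text{ on wheels},\qquad
|G'(r_e)|=\tau|\omega_e|/L\ \text{ on bars and chords}.
\]
Let $n_e$ be an even integer nearest to $L|e|/r_e$. Divide the dilated edge
into $n_e$ equal \emph{bonds}, and put a peak at each end of each bond. The
phase is $0$ at the vertices of the frame. Along an edge it stays $0$ if
$\omega_e>0$, and it alternates between $0$ and $\pi$ if $\omega_e<0$. We call
this the reference configuration. Let $\cE_b$ be the part of $\cE$ which comes
from the bonds.

We shall only use configurations whose bond vectors differ from the
reference ones by $o(1)$. Since all angles are at least $65^\circ$, there is
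$c_0>0$, independent of $\kappa$, such that
\begin{equation}\label{dist}
\begin{aligned}
d+1\le|p_a-p_b|&\le(1+2\kappa)d&&\text{for bonded pairs},\\
|p_a-p_b|&\ge(1+c_0)d&&\text{for all other pairs}.
\end{aligned}
\end{equation}
Any two peaks are joined by a path of at most $C|p_a-p_b|/d$ bonds. For a
variation $\eta$, let $\|\nabla\eta\|_1$ and $\|\nabla\eta\|_\infty$ be the sum
and the maximum of $|\eta_a-\eta_b|$ over the bonds. If $\sum\eta_a=0$, then
\begin{equation}\label{poinc}
|\eta|_\infty\le C\|\nabla\eta\|_\infty,\qquad
|\eta|_1\le L^C\|\nabla\eta\|_1 .
\end{equation}
The first bound follows from the paths. For the second, note that a given
bond lies on the paths of at most $Cr^{2N}$ pairs at distance at most $r$.
The term $R^{-1}\sum|\eta_a|$ is controlled by the $L^1$ Poincar\'e inequality
on the union of the cubes, each of which carries at most $CL$ peaks.

\begin{proposition}\label{model}
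For small $\e$, $\cE_b$ has a critical point $P^0$, with $\sum p_a^0=0$, whose
bond vectors are within $L^{-1/3}$ of the reference ones. Let $\cX$ be the
$\ell^2$-orthogonal complement of the motions of $P^0$, and let
$\|\cdot\|'$ be the norm dual to $\|\nabla\cdot\|_1$ on $\cX$. Then
\begin{equation}\label{infsup}
\|\nabla\xi\|_\infty\le L^CT^{-1}\|\cE_b''(P^0)\xi\|'
\qquad\text{for all }\xi\in\cX .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: straight edges.} Move each vertex $x$ of the frame to
$L(x+\xi(x))$ and add $L\vartheta(x)$ to its phase. Interpolate these changes
linearly along the edges. The peaks interior to the edges are then in
equilibrium for $\cE_b$, and $\cE_b=\tau L\,E$, where
\[
E=\sum_{\text{wheels}}E_e+\frac1L\sum_{\text{bars, chords}}E_e,\qquad
E_e=-\frac{n_e\omega_e}{L|G'(r_e)|}\,
G\Big(\frac{L}{n_e}\big(|e|\hat e+\Delta_e\xi\big)\Big)
\cos\frac{L\Delta_e\vartheta}{n_e}.
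\]
For $|\Delta_e(\xi,\vartheta)|\le1/d$, the first three derivatives of $E_e$ are
$O(d^C)$. We have $L|e|/n_e=r_e+O(d^2/L)$ and $G''=G-(N-1)G'/r$. So, up to
$O(d^C/L)$, the differential of $E_e$ at zero is
$\omega_e\hat e\cdot\Delta_e\xi$, and its Hessian is the summand of
\eqref{Hform} with
\[
k_e=r_eG(r_e)/|G'(r_e)|=r_e-\tfrac{N-1}2+o(1).
\]
On the wheels these numbers satisfy the hypothesis of Lemma \ref{wheel}. On
the bars $k_e=d_*+O(1)$, where $d_*=(1+\kappa)d$.

On a wheel with center $z$ we use the coordinates
\[
\big(x+\xi(x),\vartheta(x)\big)=(z,0)+t_z^{jl}
+\big(e^{\Omega_z^{jl}}(x-z+\xi^\perp(x)),\vartheta^\perp(x)\big),
\]
where $(\xi^\perp,\vartheta^\perp)$ is orthogonal to the motions of that wheel.
Let $\bn$ collect these orthogonal parts, and let $\bu$ be as in Section 2. By
invariance, the energies of the wheels and chords depend on $\bn$ only. The
bars along a link in the direction $e_l$ contribute
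$(d_*/L)\,b_l(\sD\bu,\bn)$, where $b_l$ involves $\bn$ only at the two ends of
the link.

Let $\hat q_l$ be the form \eqref{ql} with the sign of its position part
reversed. By the first identity in \eqref{bal}, the gradient of $b_l$ in
$\sD\bu$ is $O(d^C/L)$ at the origin. For $|\sD\bu|,|\bn|\le L^{-1/2}$, its
Hessian in $\sD\bu$ is $\hat q_l+O(1/d)$, and all its second derivatives are
bounded. Positions and phases decouple in $q_l$ and in $\cU$, so Proposition
\ref{morrey} also holds for the bilinear form $\hat{\mathcal B}$ of
$\sum\hat q_l$.

\emph{Step 2: the critical point.} Let $\bu\in\cU$ with
$\|\sD\bu\|_\alpha\le L^{-1/2}$. By Lemma \ref{wheel} and the contraction
principle in the maximum norm, the equation $\partial_\bn E=0$ has a solution
$\bn(\bu)$ with
\[
\|\bn(\bu)\|_\infty\le\frac{d^C}L,\qquad
\|\bn(\bu)-\bn(\bu')\|_\infty\le\frac{d^C}L\|\sD\bu-\sD\bu'\|_\infty .
\]
The equation $\partial_\bu E=0$ on $\cU$ now reads
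$\hat{\mathcal B}(\bu,\cdot)=(h(\bu),\sD\,\cdot)$, where
\[
\|h(0)\|_\alpha\le\frac{Cn^\alpha d^C}L,\qquad
\|h(\bu)-h(\bu')\|_\alpha\le
C\Big(\frac1d+\frac{n^\alpha d^C}L\Big)\|\sD\bu-\sD\bu'\|_\alpha .
\]
Since $n^\alpha\le L^{1/4}$, Proposition \ref{morrey} and the contraction
principle give a solution.

The function $E$ is invariant under Euclidean motions and under a common
change of phase. At our solution, the generator of a rotation has the same
$\sD\bu$ as at the origin, up to a relative error $o(1)$ in the maximum norm.
So the generators span a complement of the directions $\bu\in\cU$, $\bn$
arbitrary. Hence we have a critical point of $E$, and thus of $\cE_b$. Its
bonds have changed by $O(dL^{-1/2})$. We translate it so that $\sum p_a^0=0$.

\emph{Step 3: the inverse.} The cubes carry comparable numbers of peaks. So
the mean of $|\Omega p_a^0|^2$ is at least $R^2|\Omega|^2/C$ for skew $\Omega$.
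With \eqref{poinc}, this shows that the orthogonal projection on $\cX$ has
norm at most $L^C$ for both $\|\nabla\cdot\|_1$ and $\|\nabla\cdot\|_\infty$.
The motions lie in the kernel of $\cE_b''(P^0)$. It is therefore enough to
assume that
\[
|\cE_b''(P^0)[\xi,\eta]|\le\tau\|\nabla\eta\|_1\quad\text{for all }\eta,
\]
and to prove that $\|\nabla\xi\|_\infty\le L^C$ after subtracting a motion.

Subtracting a motion, write $\xi$ as the sum of a variation
$(\dot\bu,\dot\bn)$ with $\dot\bu\in\cU$, which is linear along the edges, and
of a variation $\xi^0$ which vanishes at the vertices of the frame. All bonds
of an edge have the same Hessian matrix, so these two classes of variations
are orthogonal for $\cE_b''(P^0)$. The inverse of that matrix is
$O(L^C/\tau)$. Testing with a variation supported at one peak bounds the
second differences of $\xi^0$ along each edge by $L^C$. Hence
$\|\nabla\xi^0\|_\infty\le L^C$.

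Next test with the variations $\eta=(\bu',\bn')$, for which
$\|\nabla\eta\|_1\le CL(\|\sD\bu'\|_{\ell^1}+\|\bn'\|_{\ell^1})$. By the
Hahn--Banach theorem, a functional bounded by $\|\sD\bu'\|_{\ell^1}$ has the form
$(h,\sD\bu')$ with $\|h\|_\infty\le1$. Lemma \ref{wheel} and Proposition
\ref{morrey} thus give
\[
\|\dot\bn\|_\infty\le d^C\big(1+L^{-1}\|\sD\dot\bu\|_\infty\big),\qquad
\|\sD\dot\bu\|_\alpha\le Cn^\alpha\big(L+\|\dot\bn\|_\infty\big).
\]
Both quantities are therefore at most $L^2$, and \eqref{infsup} follows.
\end{proof}

The configuration $P^0$ does not depend on $y$ and $S$, but $\Gamma$ does.

\begin{proposition}\label{slice}
Put $\sigma_1=\min(\sigma/5,c_0/2)$ and let $\kappa$ be small enough. For small
$\e$ and all $(y,S)\in O\times SO(N)$, the function
$\xi\mapsto\Gamma(P^0+\xi)$ has exactly one critical point $\xi(y,S)$ in
\[
\{\xi\in\cX\mid\|\nabla\xi\|_\infty<T^{\sigma_1/2}\},
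\]
and this critical point is non-degenerate.
\end{proposition}

\begin{proof}
Put $\mathcal R=c^{-2}\Gamma-\cE_b$. On the closure of the ball,
\[
\|\mathcal R'\|'\le L^CT^{1+\sigma_1},\qquad
\|\mathcal R''\xi'\|'\le L^CT^{1+\sigma_1}\|\nabla\xi'\|_\infty
\quad\text{for }\xi'\in\cX .
\]
For $c^{-2}\Gamma-\cE$ this follows from Proposition \ref{flux} and
\eqref{poinc}. For $\cE-\cE_b$ it follows from \eqref{dist}, by writing
$\eta_a-\eta_b$ and $\xi'_a-\xi'_b$ as sums along paths and counting the paths
as before. Also, directly from the form of $\cE_b$,
\[
\big\|\big(\cE_b''(P^0+\xi)-\cE_b''(P^0)\big)\xi'\big\|'
\le CT\|\nabla\xi\|_\infty\|\nabla\xi'\|_\infty .
\]
By \eqref{infsup}, the map
$\xi\mapsto\xi-c^{-2}\cE_b''(P^0)^{-1}\Gamma'(P^0+\xi)$, with all derivatives
restricted to $\cX$, has Lipschitz constant at most $L^CT^{\sigma_1/2}$. It
moves the origin by at most $L^CT^{\sigma_1}$. We fix $\kappa<c_0/4$ so small
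that $L^CT^{\sigma_1/2}\to0$, and apply the contraction principle.
\end{proof}

\begin{proposition}\label{position}
For small $\e$ there is $(y,S)\in O\times SO(N)$ such that $P^0+\xi(y,S)$ is a
critical point of $\Gamma$. Moreover $V(y)\to m$ as $\e\to0$.
\end{proposition}

\begin{proof}
In the original variables a configuration $P$ corresponds to
\[
\hat P=(x_a,w_a),\qquad x_a=y+\e\mu^{-1/2}Sp_a,\qquad
w_a=\theta_a+\bk\cdot p_a .
\]
Put $u^\sharp=u*\chi_0(\cdot/\e)$. The constraints in \eqref{projected} say that
\[
\im\big(e^{-iw_a}u^\sharp(x_a)\big)=0,\qquad
\re\big(e^{-iw_a}\nabla u^\sharp(x_a)\big)=0 .
\]
They involve only $\hat P$, and \eqref{projected} says that $u$ is critical for
$\mathcal F_\e$ under these constraints. By the uniqueness in Lemma
\ref{reduction}, $u$ does not change when $(y,S)$ varies slightly and $\hat P$
is kept fixed. So $\mathcal F_\e(u)$ is locally a $C^2$ function
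$\hat\Gamma(\hat P)$. It follows that
\[
\Psi(y,S,\xi)=\e^N\mu^{1-N/2}\Gamma(P^0+\xi)
\]
is of class $C^2$ in all its variables. By Proposition \ref{slice} and the
implicit function theorem, $\xi(y,S)$ is of class $C^1$.

Let $K$ be the number of peaks. For $v=v_P$ the constraints give $J'(v)v=0$,
so that
\[
J(v)=\frac1{2\mu}\int f(|v|^2)|v|^2-F(|v|^2).
\]
We have $v=Q_a+O(T^{1/2})$ on $B_{\sqrt d}(p_a)$, and $|v|\le Ce^{-\nu\delta}$
everywhere. Hence, uniformly in $(y,S)$,
\[
\Psi(y,S,\xi(y,S))=\e^NK\big(E_{V(y)}+o(1)\big).
\]
Since $E_\mu$ is strictly increasing, \textbf{(V2)} shows that this function
attains its minimum on $O\times SO(N)$, at a point where $V(y)=m+o(1)$. There
all partial derivatives of $\Psi$ vanish.

Finally, add a common phase to the variables $(y,S,\xi)$. The resulting map to
$\hat P$ is a local diffeomorphism. Indeed, $y$ is the barycenter of the
$x_a$, and the infinitesimal rotations of $P^0+\xi$ remain transversal to
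$\cX$ because $\max|\xi_a|=o(R)$. As $\hat\Gamma$ does not depend on the common
phase, we conclude that $\hat\Gamma'=0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.}
By Proposition \ref{position} and Lemma \ref{reduction}, each pattern gives a
solution $u\in H_\e$ of \eqref{eq}. We have $\mu\to m$, $d\to\infty$ and
$|x_a-y|\le CT^2$. So the stated description of $u$ follows from
\eqref{chart} and $\|v_P-W\|_{**}\le CT_1$. In particular
$\|u\|_\infty\to\|U\|_\infty$, and the truncation of $f$ plays no role.

It remains to tell the solutions apart. Label the peaks of every pattern by
those of the full pattern $\Lambda_n$, and fix a label $a_0$ on a wheel. Sort
the patterns according to the cube of the grid $\e\Z^N$ which contains
$x_{a_0}$, and according to the cell of a fixed fine partition of $SO(N)$ which
contains $S$. There are at most $C\e^{-N}$ classes. By \eqref{param}, one of
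them contains at least
\[
C^{-1}\e^N2^{\#\Lambda_n}\ge\exp(\e^{-N+\gamma})
\]
patterns when $\e$ is small. Let $\mathcal S_\e$ consist of their solutions.

Suppose that two of these patterns give solutions $u,u'$ with
$\||u|-|u'|\|_{L^\infty(O)}<U(0)/2$. Then $|u'(x_a)|\ge U(0)/4$ at every peak
$x_a$ of $u$. By the decay estimate, exactly one peak $x'_{\pi(a)}$ of $u'$ lies
within $C\e$ of $x_a$. We have $\pi(a_0)=a_0$.

Assume that $\pi(a)=a$ and that $b$ is bonded to $a$ in the first pattern.
Then $x'_{\pi(b)}-x_a'=x_b-x_a+O(\e)$. Both values of $\mu$ tend to $m$ and
$2\kappa<c_0$, so \eqref{dist} shows that $\pi(b)$ is bonded to $a$ in the second
pattern. The two rotations are close, and distinct bonds at $a$ make an angle
of at least $65^\circ$ in the reference configuration. Hence $\pi(b)=b$. By
connectedness $\pi$ is the identity, so the first pattern is contained in the
second. By symmetry they are equal. \hfill$\Box$

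\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
Theorem \ref{main} gives the lower bound, since $\gamma$ is arbitrary. If $u$
solves \eqref{eq} and $\|u\|_\infty\le C_0$, interior estimates at scale $\e$
give $|\nabla u|\le C/\e$ in a neighborhood of $\overline O$. So $|u|$ is
determined in $O$, with an error less than $\beta/2$, by its values at
$C\e^{-N}$ points, each rounded to one of a bounded number of levels.
Therefore $\mathcal N_\e(C_0,\beta)\le\exp(C\e^{-N})$.

For solutions concentrating at $\M$, only the points in an arbitrarily small
neighborhood of $\M$ are needed. This proves the bound in Remark \ref{rem}.
\hfill$\Box$

\end{document}
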